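\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}

\title{Time-dependent rescaling and convergence to the uniform disc for the two-dimensional Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long time behaviour of classical solutions of the pressureless Euler-Poisson system in the plane, in the plasma physics case, without symmetry, smallness or decay assumptions. The initial density and vorticity have compact support, or else the initial velocity points outwards at infinity. Every global solution whose density and vorticity stay bounded converges, after the rescaling of Dolbeault and Rein, to the uniformly charged disc. The convergence holds in $L^1$, at a rate which is optimal up to a factor $(\log\log t)^{1/2}$, and almost every particle has a limit position in the disc. For these solutions, this answers a question which Dolbeault and Rein raised in 1999. The proof compares the area which the flow must create by Gauss' law with the area which each particle is able to create.
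\end{abstract}

\noindent{\bf Mathematics Subject Classification.} 35B40, 35Q35, 82D10.

\section{Introduction}

Consider the pressureless Euler-Poisson system (EP) in the plane,
\[
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tu+(u\cdot\nabla)u=E,
\]
\[
E=-\nabla U,\qquad U=-\frac1{2\pi}\log|x|*\rho .
\]
The force is repulsive, and the system is the monokinetic case of the Vlasov-Poisson system (VP) of plasma physics. We denote by $M>0$ the total charge, by $\omega=\partial_1u_2-\partial_2u_1$ the vorticity, and by $\rho_0$, $u_0$, $\omega_0$ the initial values.

A \emph{solution} is a pair $(\rho,u)\in C^1([0,\infty)\times\R^2)$ with $\rho\ge0$ and $\int\rho_0|u_0|^2dx<\infty$, such that $\|\rho\|_\infty$ and $\int(1+|x|^2)\rho\,dx$ are bounded on bounded time intervals. As in \cite{DR}, the velocity is defined on the whole plane, vacuum included. We assume one of the following conditions on the data.
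\begin{description}
\item[(H1)] $\rho_0$ and $\omega_0$ have compact support.
\item[(H2)] $\omega_0\in L^1(\R^2)$, and there are $\delta,r_0>0$ such that $u_0(x)\cdot x\ge|x|^{1+\delta}$ for $|x|>r_0$.
\end{description}
Condition (H1) does not restrict the growth of $u_0$, and (H2) allows flows without vacuum.

Let $R$ solve $\ddot R=1/R$, $R(0)=1$, $\dot R(0)=0$, and set
\[
\nu(t,\xi)=R(t)^2\rho(t,R(t)\xi),\qquad
\nu_\infty=2\cdot\mathbf 1_{\{|\xi|\le b\}},\qquad b^2=\frac M{2\pi}.
\]
The disc $\nu_\infty$ is a steady state of the rescaled system. Dolbeault and Rein \cite[Section 4]{DR} asked whether it attracts all solutions of (EP) and (VP). The corresponding statement is true in dimension one \cite{BKR,DR} and false in dimension three \cite{DR}, and they left dimension two open. With
\[
N(t)=\max\Bigl\{1,\sup_{\tau\le t}\|\rho(\tau)\|_\infty\Bigr\},\qquad
\Omega(t)=\sup_{\tau\le t}\|\omega(\tau)\|_\infty ,
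\]
we shall prove that every solution of (EP) satisfies, for large $t$,
\begin{equation}\label{main}
\|\nu(t)-\nu_\infty\|_{1}^2\le C\,
\frac{\log\log t+\log N(t)+\|\omega_0\|_1\,\Omega(t)}{\log t}.
\end{equation}
Hence the disc attracts every solution with bounded density and vorticity. It is even enough that $N(t)=t^{o(1)}$ and $\Omega(t)=o(\log t)$, whereas the density of the disc itself is of order $1/(t^2\log t)$.

Section 2 recalls the Lyapunov functional and gives a sharp bound on the second moment. In Section 3 we show that a fluid element of charge $q$ can occupy an area of at most about $q\,t^2\log t$. In Section 4 we show, by following test particles, that the whole charge must occupy an area of at least about $M\,t^2\log t$. Almost all elements therefore saturate the first bound. In Section 5 this gives \eqref{main}, together with the convergence of the Lyapunov functional and of the trajectories. Section 6 contains global solutions of arbitrary shape, which also show that the power of $\log t$ in \eqref{main} is optimal.

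The Lyapunov functionals go back to Illner and Rein \cite{IR} and Perthame \cite{P}. Their planar version \cite{DR} gives the growth of the moments of $\rho$ but not its shape. Sharp growth rates for radial solutions of (VP) in the plane were found by Ben-Artzi, Morisse and Pankavich \cite{BMP}. Work on multidimensional (EP) has mostly concerned thresholds for global existence, in radial symmetry \cite{ELT,BL} or for local approximations of the force \cite{LT}. For the first order model $u=E$, convergence to the disc was proved by Bertozzi, Laurent and L\'eger \cite{BLL}. In that model the density solves a closed differential equation along the trajectories, and so it decays pointwise. With inertia the shear enters this equation and may prevent the decay. What remains is the inequality of Raychaudhuri \cite{Ra}, which bounds the density from \emph{below}. We turn it into an upper bound in $L^1$ by counting area. The family of test particles used under (H1) is modelled on the volume comparison of Heintze and Karcher \cite{HK}.

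The argument uses the fact that trajectories do not cross. It does not apply to (VP), for which the question remains open, and it does not exclude solutions of (EP) whose density or vorticity grows faster than \eqref{main} allows.

\section{Time-dependent scaling and Lyapunov functional}

From now on $t$ is large and
\[
s=\log t .
\]
Unless stated otherwise, the constants $C$ and the meaning of ``large'' depend only on the solution for $0\le t\le1$.

Our assumptions imply that $E$ and $\nabla E$ are continuous and that $E$ is bounded on bounded time intervals. The integral curves $X(t,a)$ of $u$, with $X(0,a)=a$, solve $\ddot X=E(t,X)$, so they do not reach infinity in finite time in either direction. Thus $X(t,\cdot)$ is a $C^1$ diffeomorphism of $\R^2$. Its Jacobian $J(t,a)$ satisfies $\rho(t,X)J=\rho_0$.

Set $I=\int|x|^2\rho\,dx$, $T=\int|u|^2\rho\,dx$ and $P=\int U\rho\,dx$. Differentiating in the variable $t$ at fixed $a$ and symmetrizing the double integrals, which converge absolutely, gives
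\begin{equation}\label{virial}
T+P=\text{const},\qquad \ddot I=2T+\frac{M^2}{2\pi}.
\end{equation}
As in \cite{DR}, Jensen's inequality yields $P\ge-\frac{M^2}{4\pi}\log(2I/M)$, so that
\[
\ddot I\le C+\frac{M^2}{2\pi}\log I .
\]
We use this three times. From $\log I\le CI^{1/3}$ we get $I(\tau)\le C(1+\tau)^3$. Inserting this gives $I(\tau)\le C(1+\tau)^2\log(e+\tau)$, and then $\ddot I\le\frac{M^2}\pi s+C\log s$ on $[0,t]$. We have proved the following.

\begin{lemma}\label{moment}
For $1\le\tau\le t$ we have $I(\tau)\le C\tau^2s$, and
\[
I(t)\le t^2\Bigl(\frac{M^2}{2\pi}\,s+C\log s\Bigr).
\]
\end{lemma}

The function $R$ is convex and $\dot R^2=2\log R$. Hence
$(t-t/s)\dot R(t/s)\le R(t)\le1+t\dot R(t)$. Starting from $ct\le R\le1+t^2/2$, we obtain
\begin{equation}\label{R}
\log R=s+O(\log s),\qquad R^2=2t^2\bigl(s+O(\log s)\bigr).
\end{equation}
Since $\int|\xi|^2\nu_\infty\,d\xi=M^2/4\pi$, Lemma \ref{moment} shows that
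\begin{equation}\label{e2}
\int|\xi|^2\nu\,d\xi\le\int|\xi|^2\nu_\infty\,d\xi+C\,\frac{\log s}s .
\end{equation}

The Lyapunov functional of \cite[Section 4]{DR} is $L=K+\W(\nu)$, where
\[
K=\int\Bigl|u-\frac{\dot R}Rx\Bigr|^2\rho\,dx,\qquad
\W(\nu)=\int|\xi|^2\nu\,d\xi-\frac1{2\pi}\iint\log|\xi-\xi'|\,\nu(\xi)\nu(\xi')\,d\xi\,d\xi' .
\]
By \eqref{virial} it satisfies
\begin{equation}\label{lyap}
\frac{dL}{dt}=-2\,\frac{\dot R}R\,K .
\end{equation}
It is classical that $\nu_\infty$ minimizes $\W$ among nonnegative densities of mass $M$, being the equilibrium measure of a quadratic external field \cite[Chapters I and IV]{ST}.

\section{Expansion along the trajectories}

Let $\gamma$ solve $\ddot\gamma=E(\tau,\gamma)$, and let $F(\tau)$ be an invertible matrix solution of $\ddot F=\nabla E(\tau,\gamma)F$. Then $A=\dot FF^{-1}$ satisfies $\dot A+A^2=\nabla E$, and $\nabla E$ is symmetric with trace $\rho$. Put $r=|\det F|^{1/2}$ and $\varpi=A_{21}-A_{12}$. The antisymmetric part of the equation says that $r^2\varpi$ is constant. Its trace, combined with $\tr A=2\dot r/r$ and $\tr A^2\ge\frac12(\tr A)^2-\frac12\varpi^2$, gives Raychaudhuri's inequality
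\begin{equation}\label{ray}
\ddot r\le\Bigl(\frac{\rho(\tau,\gamma)}2+\frac{\varpi^2}4\Bigr)r .
\end{equation}
For $F=\partial_aX$ we have $A=\nabla u$ and $r=\sqrt J$. Therefore $\omega(t,X)J=\omega_0$ and
\begin{equation}\label{ray2}
\ddot r\le\frac{\rho_0}{2r}+\frac{\omega_0^2}{4r^3},\qquad r(0)=1 .
\end{equation}

\begin{lemma}\label{upper}
For all $a\in\R^2$ and $0<\tau\le t$,
\[
\frac{J(t,a)}{t^2}\le\frac{J(\tau,a)}{\tau^2}
+\frac{\rho_0(a)}2\log\frac{N(t)J(t,a)}{\rho_0(a)}+\frac{\Omega(t)}4|\omega_0(a)| .
\]
The last two terms are read as zero where $\rho_0$, respectively $\omega_0$, vanishes.
\end{lemma}

\begin{proof}
The last two terms are nonnegative, so we may assume that $p=r(t)/t$ is larger than $q=r(\tau)/\tau$. Let $t_2\in(\tau,t]$ be the first time after $\tau$ with $r(t_2)=p\,t_2$. Then $\dot r(t_2)\ge p$ and $r(t_2)\le r(t)$. At some time in $(0,\tau)$ we have $\dot r=(r(\tau)-1)/\tau<q$. Hence there is a last time $t_1<t_2$ with $\dot r(t_1)=q$. On $[t_1,t_2]$ we may multiply \eqref{ray2} by $2\dot r>0$ and integrate:
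\[
p^2-q^2\le\rho_0\log\frac{r(t)}{r(t_1)}+\frac{\omega_0^2}{4r(t_1)^2}.
\]
It remains to use $\rho_0/r(t_1)^2\le N(t)$ and $|\omega_0|/r(t_1)^2\le\Omega(t)$.
\end{proof}

We apply $\log z\le z$ with $z=J/(t^2s^4\rho_0)$, and define, for fixed $t$,
\[
h(a)=(1-s^{-4})\frac{J(t,a)}{t^2},\qquad
g(a)=\rho_0(a)\Bigl(s+2\log s+\frac12\log N(t)\Bigr)+\frac{\Omega(t)}4|\omega_0(a)| .
\]
Lemma \ref{upper} then takes the form in which it will be used:
\begin{equation}\label{hg}
h(a)\le\frac{J(\tau,a)}{\tau^2}+g(a)\qquad\text{for }0<\tau\le t .
\end{equation}

\section{Test particles and growth of the support}

In the variable $y=x/t$, the flux of the field through a large circle pushes test particles outwards at the rate of an area $M$ per unit of $s$. If their density has never been larger than one, they must leave a hole of area about $Ms$ behind them. The next lemma makes this precise. It requires no bound on the support of $\rho$. We set $\ell=s^2$.

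\begin{lemma}\label{flux}
Fix $\delta,r_0>0$. Let $m$ be a finite measure on a set $\A$ of solutions of $\ddot\gamma=E(\tau,\gamma)$ on $[0,t]$, and write $Y(\tau)=\gamma(\tau)/\tau$. Assume that
\begin{description}
\item[(a)] for each $\tau\in[1,t]$, the image of $m$ under $Y(\tau)$ is at most Lebesgue measure;
\item[(b)] $|Y(t)|\le\ell$ on $\A$;
\item[(c)] $\dot\gamma(0)\cdot\gamma(0)\ge|\gamma(0)|^{1+\delta}$ whenever $\gamma\in\A$ and $|\gamma(0)|>r_0$.
\end{description}
Then, for large $t$,
\[
m(\A)\le\pi\ell^2-Ms+C\log s .
\]
\end{lemma}

\begin{proof}
By (a) and (b), $m(\A)\le\pi\ell^2$. Let $\mu_\tau$ be the image of $\rho(\tau)\,dx$ under $x\mapsto x/\tau$. Then
\begin{equation}\label{field}
E(\tau,\gamma(\tau))=\frac1{2\pi\tau}\int\frac{Y(\tau)-y}{|Y(\tau)-y|^2}\,d\mu_\tau(y),
\qquad \int|y|\,d\mu_\tau\le C\sqrt s ,
\end{equation}
for $1\le\tau\le t$, by Lemma \ref{moment}. From (a) and rearrangement,
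\begin{equation}\label{rearr}
\int_{\A'}\frac{dm}{|Y(\tau)-y|}\le2\sqrt{\pi\,m(\A')}\qquad\text{for }\A'\subset\A,\ y\in\R^2 .
\end{equation}

\emph{Step 1: the particles move little.} Let $G=\int_1^t|E(\tau,\gamma)|\,d\tau$. By \eqref{field} and \eqref{rearr}, $\int_{\A'}G\,dm\le Ms\sqrt{m(\A')}$. In particular $m(\{G>s\})\le M^2$. We remove this set, which changes only the constant in the conclusion. Then
\begin{equation}\label{G}
G\le s,\qquad\int G\,dm\le Cs\ell .
\end{equation}
We have
\[
Y(\tau)=\frac{\gamma(0)}\tau+\dot\gamma(0)+\int_0^\tau\Bigl(1-\frac{\tau'}\tau\Bigr)E(\tau',\gamma)\,d\tau' ,
\]
and the integral is bounded by $s+C$. Thus (b) gives $|\gamma(0)/t+\dot\gamma(0)|\le2\ell$. Taking the scalar product with $\gamma(0)$ and using (c), we find
\[
|\gamma(0)|\le t_1:=1+r_0+(2\ell)^{1/\delta}.
\]
It follows that $|Y(\tau)-Y(t)|\le2s$ for $t_1\le\tau\le t$.

\emph{Step 2: they move outwards.} Let $t_2=\ell^2t_1$, so that $\log t_2\le C\log s$ and $t_2<t$. The function $k(\tau)=(1-\tau/t)-(1-\tau/t_2)_+$ takes values in $[0,1]$ on $[0,t]$, and $k\le\ell^{-2}$ on $[0,t_1]$. Hence
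\[
Y(t)-Y(t_2)=\int_{t_1}^tk\,E(\tau,\gamma)\,d\tau+O(s\ell^{-2}).
\]
We multiply by $Y(t)+Y(t_2)$. This vector is $O(\ell)$ and differs from $2Y(\tau)$ by $O(s)$, so
\[
|Y(t)|^2-|Y(t_2)|^2=2\int_{t_1}^tk\,Y(\tau)\cdot E(\tau,\gamma)\,d\tau+O(sG+1).
\]
By \eqref{G}, the integral of the error with respect to $m$ is $O(\ell^2)$. By \eqref{field},
\[
2\pi\tau\,Y(\tau)\cdot E(\tau,\gamma)\ge M-\int\frac{|y|}{|Y(\tau)-y|}\,d\mu_\tau(y),
\]
and by \eqref{rearr} the integral of the last term with respect to $m$ is $O(\ell\sqrt s)$. Finally,
$s-\log t_2-1\le\int_{t_1}^tk\,d\tau/\tau\le s$. Altogether,
\begin{equation}\label{out}
\int\bigl(|Y(t)|^2-|Y(t_2)|^2\bigr)\,dm\ge\frac M\pi\,s\,m(\A)-C\ell^2\log s .
\end{equation}

\emph{Step 3: this needs room.} Let $d=\pi\ell^2-m(\A)$. By (a),
\[
\int(\ell^2-|Y(t_2)|^2)\,dm\le\int(\ell^2-|y|^2)_+\,dy=\frac{\pi\ell^4}2 .
\]
By (a) and (b), Lebesgue measure on $\{|y|\le\ell\}$ is the sum of the image of $m$ under $Y(t)$ and a nonnegative measure of mass $d$. Therefore
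\[
\int(\ell^2-|Y(t)|^2)\,dm\ge\frac{\pi\ell^4}2-\ell^2d .
\]
The left side of \eqref{out} is thus at most $\ell^2d$. This gives
$d\,(1+Ms/\pi\ell^2)\ge Ms-C\log s$, and the lemma follows.
\end{proof}

Under (H2) the lemma will be applied to the fluid particles themselves. Under (H1) we know nothing about distant fluid particles. We replace them by test particles which leave a material circle along paths of least action. No bound on the density or the vorticity is needed here.

\begin{thm}\label{area}
Assume (H1). Let $D$ be the closed disc of radius $r_0$ centred at $0$, where $r_0$ is such that $\frac12D$ contains the supports of $\rho_0$ and $\omega_0$. Then $D_t=X(t,D)$ satisfies, for large $t$,
\[
|D_t|\ge t^2\,(M\log t-C\log\log t).
\]
\end{thm}

\begin{proof}
Fix $t$. For paths $\gamma\in H^1(0,t;\R^2)$ define
\[
c(\gamma)=\frac12\int_0^t|\dot\gamma-u(\tau,\gamma)|^2d\tau,\qquad
V(x)=\inf\{c(\gamma):\gamma(0)\in D,\ \gamma(t)=x\}.
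\]
Call $\gamma$ \emph{exterior} if $\gamma(0)\in\partial D$ and $\gamma(\tau)$ is never in the interior of $D_\tau$. Call it a \emph{ray} if it is exterior and $c(\gamma)=V(\gamma(t))$.

Exterior paths lie in the relatively open set
$\mathcal O=\{(\tau,x):0\le\tau\le t,\ x\notin X(\tau,\frac12D)\}$, where $\rho=\omega=0$. By the equation for $u$, the form $\alpha=u\cdot dx-(U+\frac12|u|^2)\,d\tau$ is closed in $\mathcal O$. For paths in $\mathcal O$,
\begin{equation}\label{action}
c(\gamma)=\int_0^t\Bigl(\frac12|\dot\gamma|^2-U(\tau,\gamma)\Bigr)d\tau-\int_\gamma\alpha .
\end{equation}

\emph{Step 1: every $x\notin D_t$ is the end point of a ray.} Take a path from $D$ to $x$. Up to the last time at which it lies in $D_\tau$, replace it by an integral curve of $u$. The new path is exterior and its cost is not larger. So we may minimize among exterior paths.

In $\mathcal O$ we have $\alpha=dS+c_0\,d\theta$, where $S\in C^1(\mathcal O)$, $c_0$ is a constant and $\theta=\arg(x-X(\tau,0))$. Exterior paths stay at a fixed positive distance from $X(\tau,0)$. Hence $|\int_\gamma\alpha|\le C_{t,x}(1+\int|\dot\gamma|)$ for those which end at $x$. Moreover $U$ is bounded above on $[0,t]\times\R^2$. By \eqref{action}, minimizing sequences are bounded in $H^1$. A weak limit is exterior, and it is a ray by lower semicontinuity.

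\emph{Step 2: rays are test particles.} Let $\gamma$ be a ray and $S_0$ a primitive of $u_0$ near $\gamma(0)$. For paths uniformly close to $\gamma$ with the same end point, \eqref{action} shows that the cost equals
\begin{equation}\label{local}
S_0(\gamma(0))+\int_0^t\Bigl(\frac12|\dot\gamma|^2-U(\tau,\gamma)\Bigr)d\tau
\end{equation}
up to an additive constant. Hence $\ddot\gamma=E(\tau,\gamma)$, and $\dot\gamma(0)-u_0(\gamma(0))$ is normal to $\partial D$. Let $n=(\cos\varphi,\sin\varphi)$ and $p=(\varphi,\lambda)\in(\R/2\pi\mathbb Z)\times\R$, and let $\Gamma(\tau,p)$ solve
\[
\ddot\Gamma=E(\tau,\Gamma),\qquad\Gamma(0)=r_0n,\qquad\dot\Gamma(0)=u_0(r_0n)+\lambda n .
\]
Then $\Gamma$ is $C^1$, and every ray is $\Gamma(\cdot,p)$ for exactly one $p$.

Distinct rays do not meet at a time $\tau\in(0,t)$. If they did, their costs on $[0,\tau]$ would be equal, and following first one and then the other would give a ray. This ray is $C^1$, so the two would coincide by uniqueness for the differential equation.

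\emph{Step 3: rays have no focal points.} Along a ray, the second variation of \eqref{local} is
\[
Q(\eta)=\int_0^t\bigl(|\dot\eta|^2+\eta\cdot\nabla E\,\eta\bigr)d\tau
+\eta(0)\cdot\Bigl(\nabla u_0+\frac\lambda{r_0}\Bigr)\eta(0).
\]
It is nonnegative on the fields $\eta\in H^1$ with $\eta(0)\cdot n=0$ and $\eta(t)=0$. Let $F=\partial_p\Gamma$ and $\zeta=Fe$ with $e\in\R^2$. Then
\[
\ddot\zeta=\nabla E\,\zeta,\qquad\zeta(0)=e_1r_0n^\perp,\qquad
\dot\zeta(0)=\Bigl(\nabla u_0+\frac\lambda{r_0}\Bigr)\zeta(0)+e_2n .
\]
Suppose that $\zeta(\tau_1)=0$ for some $\tau_1\in(0,t)$. An integration by parts gives $Q(\zeta\mathbf 1_{[0,\tau_1]})=0$. This field therefore minimizes $Q$ and is $C^1$. Thus $\dot\zeta(\tau_1)=0$, so $\zeta\equiv0$ and $e=0$. We conclude that $j(\tau,p)=|\det F|$ is positive on $(0,t)$.

The matrix $F^T\dot F-\dot F^TF$ is constant in time and vanishes at $\tau=0$. So $\dot FF^{-1}$ is symmetric. Since $\rho=0$ along the ray, \eqref{ray} shows that $\sqrt j$ is concave. It is also nonnegative, and hence $j(\tau,p)/\tau^2$ is nonincreasing on $(0,t]$.

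\emph{Step 4: conclusion.} Let $\A$ be the set of $p$ for which $\Gamma(\cdot,p)$ is a ray and $|\Gamma(t,p)|\le\ell t$. It is bounded, and it is closed because $V$ is upper semicontinuous. Put $dm=t^{-2}j(t,p)\,dp$ on $\A$. By Step 1 and the area formula,
\[
m(\A)\ge\pi\ell^2-|D_t|/t^2 .
\]
For $\tau<t$ the map $\Gamma(\tau,\cdot)$ is injective on $\A$, and $dm\le\tau^{-2}j(\tau,p)\,dp$. This proves (a) for $\tau<t$, and the case $\tau=t$ follows by continuity. Condition (b) holds by definition and (c) is void. Lemma \ref{flux} completes the proof.
\end{proof}

\begin{rem}
Assume in addition that $\omega_0$ vanishes wherever $\rho_0$ does. By Lemma \ref{upper} with $\tau=1$, the vacuum part of $D_t$ has area at most $|D_1|t^2$. Thus the set $\{\rho(t)>0\}$ itself has area at least $t^2(M\log t-C\log\log t)$. This sharpens the lower bound on the radius of the support in \cite[Section 5]{DR}.
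\end{rem}

\section{Asymptotic behaviour}

We now compare the bounds of the two previous sections.

\begin{thm}\label{density}
Every solution of (EP) with (H1) or (H2) satisfies \eqref{main} for large $t$. In particular, $\nu(t)\to\nu_\infty$ in $L^1(\R^2)$ if $\log N(t)+\Omega(t)=o(\log t)$.
\end{thm}

\begin{proof}
We may assume that $\Omega(t)$ is finite. We first show that
\begin{equation}\label{sat}
\int_{\R^2}\min(h,g)\,da\ge Ms-C\log s .
\end{equation}
Under (H1), inequality \eqref{hg} with $\tau=1$ gives $\min(h,g)\ge h-J(1,a)$. We integrate over $D$ and apply Theorem \ref{area}.

Under (H2), let $\A=\{a:|X(t,a)|\le\ell t\}$ and $dm=(h-g)_+\,da$. By \eqref{hg}, $dm\le\tau^{-2}J(\tau,a)\,da$, and the image of this last measure under $X(\tau,\cdot)/\tau$ is Lebesgue measure. So Lemma \ref{flux} applies to the trajectories $X(\cdot,a)$, $a\in\A$. Since $\int_\A h\,da=\pi\ell^2-\pi$, we obtain
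\[
\int_\A\min(h,g)\,da=\pi\ell^2-\pi-m(\A)\ge Ms-C\log s .
\]

Subtracting \eqref{sat} from $\int g\,da$ yields
\[
\int(g-h)_+\,da\le C\log s+\frac M2\log N(t)+\frac14\|\omega_0\|_1\Omega(t).
\]
By \eqref{R}, $2J/R^2\ge h/(s+C\log s)$. Also $g\ge\rho_0s$. Therefore
\begin{equation}\label{e1}
e_1:=\int(\nu-2)_+\,d\xi=\int\Bigl(\rho_0-\frac{2J}{R^2}\Bigr)_+da
\le C\,\frac{\log s+\log N(t)+\|\omega_0\|_1\Omega(t)}s .
\end{equation}

Thus $\nu$ is almost bounded by $2$, and by \eqref{e2} its second moment is almost the least possible under this constraint. Let $e_2=C\log s/s$ be the error in \eqref{e2}. Since $\nu$ and $\nu_\infty$ have the same mass,
\[
\int(|\xi|^2-b^2)(\nu-\nu_\infty)\,d\xi\le e_2 .
\]
For $|\xi|\le b$ the integrand is at least $-b^2(\nu-2)_+$. Hence
\[
\int_{|\xi|>b}(|\xi|^2-b^2)\,\nu\,d\xi\le e_2+b^2e_1 .
\]
For $\beta>0$, the annulus $b^2<|\xi|^2<b^2+\beta$ has area $\pi\beta$. Treating separately the disc, this annulus and its exterior, we get
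\[
\|\nu-\nu_\infty\|_1=2\int(\nu-\nu_\infty)_+\,d\xi
\le2e_1+4\pi\beta+\frac{2(e_2+b^2e_1)}\beta .
\]
We choose $\beta=\sqrt{e_1+e_2}$ and use $e_1\le M$.
\end{proof}

Once the density has been identified, the Lyapunov functional gives the behaviour of the velocities and of the individual particles.

\begin{thm}\label{full}
Let $(\rho,u)$ be a solution of (EP) with (H1) or (H2), and assume that $\rho$ and $\omega$ are bounded on $[0,\infty)\times\R^2$. Set $\epsilon(t)=(\log\log t/\log t)^{1/2}$. Then the following holds for large $t$, with constants which depend also on these bounds.
\begin{description}
\item[(i)] $\|\nu(t)-\nu_\infty\|_1\le C\epsilon(t)$.
\item[(ii)] $0\le K(t)\le L(t)-\W(\nu_\infty)\le C\epsilon(t)$. In particular, the rescaled distribution of the particles in the variables $\xi=x/R$, $\eta=u-\dot Rx/R$ converges to $\nu_\infty(\xi)\delta(\eta)$ in the sense of measures.
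\item[(iii)] There is a map $\Xi$ which sends $\rho_0\,da$ to $\nu_\infty\,d\xi$, such that $X(t,a)/R(t)\to\Xi(a)$ for $\rho_0$-almost every $a$, and
\[
\Bigl\|\frac{X(t)}{R(t)}-\Xi\Bigr\|_{L^2(\rho_0)}
+\Bigl\|\frac{\dot X(t)}{\dot R(t)}-\Xi\Bigr\|_{L^2(\rho_0)}\le C\epsilon(t)^{1/2}.
\]
\end{description}
\end{thm}

\begin{proof}
Part (i) is Theorem \ref{density}. For (ii) we claim that
\begin{equation}\label{W}
0\le\W(\nu)-\W(\nu_\infty)\le C\epsilon(t).
\end{equation}
Only the upper bound needs a proof, and the second moment is covered by \eqref{e2}. Write $-\log|z|=k(z)-\log^+|z|$ with $k(z)=\log^+(1/|z|)$. In the term containing $-\log^+$ we may replace $\nu$ by the smaller function $\min(\nu,\nu_\infty)$. So this term exceeds its value at $\nu_\infty$ by at most $C\|\nu-\nu_\infty\|_1$.

For the other term, split $\nu=\nu_1+\nu_2$ with $\nu_1=\min(\nu,2)$. The functions $k*\nu_1$ and $k*\nu_\infty$ are bounded uniformly in $t$, and hence
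\[
\int\nu\,k*\nu-\int\nu_\infty\,k*\nu_\infty\le C\|\nu-\nu_\infty\|_1+\int\nu_2\,k*\nu_2 .
\]
Here $\|\nu_2\|_\infty\le CR^2$, and $\|\nu_2\|_1=e_1\le C\log s/s$ by \eqref{e1}. Cutting the convolution at $|z|=t^{-2}$ gives $k*\nu_2\le2se_1+1$. The last integral is therefore $O((\log s)^2/s)$, and \eqref{W} follows.

Let $\sigma=\log R$ and $\Lambda=L-\W(\nu_\infty)$. By \eqref{lyap} and \eqref{W}, $\Lambda\ge K$ and
\[
\frac{d\Lambda}{d\sigma}=-2K\le-2\Lambda+C\epsilon .
\]
By \eqref{R}, $\epsilon$ is comparable to $(\log\sigma/\sigma)^{1/2}$. Gronwall's lemma gives (ii).

Finally, $\xi=X/R$ satisfies $d\xi/d\sigma=\eta/\sqrt{2\sigma}$, where $\|\eta\|^2_{L^2(\rho_0)}=K$. By the Cauchy-Schwarz inequality,
\[
\int_\sigma^{2\sigma}\Bigl\|\frac{d\xi}{d\sigma'}\Bigr\|_{L^2(\rho_0)}d\sigma'
\le\Bigl(\int_\sigma^{2\sigma}K\,d\sigma'\Bigr)^{1/2}\le\Lambda(\sigma)^{1/2}
\le C\Bigl(\frac{\log\sigma}\sigma\Bigr)^{1/4}.
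\]
These bounds are summable over dyadic intervals. Hence $\xi$ converges almost everywhere, and in $L^2(\rho_0)$ at the stated rate. The law of the limit is $\nu_\infty$ by (i), and $\dot X/\dot R=\xi+\eta/\dot R$.
\end{proof}

\section{Examples and counter-examples}

The hypotheses of Theorem \ref{full} are met by densities of any shape, provided the initial expansion is strong enough. The use of expanding data to obtain global solutions is familiar from gas dynamics \cite{G}, and the potential estimates below are those of \cite[Chapter 4]{MB}.

\begin{prop}\label{example}
Let $0\le\rho_0\in C_c^\infty(\R^2)$, $\rho_0\not\equiv0$, and $u_0(x)=\lambda x$. If $\lambda$ is large enough, there is a solution with these data. It is irrotational, its density is bounded, and $\rho(t)$ is supported in $|x|\le CR(t)$.
\end{prop}

\begin{proof}
Set $\tau=\log(1+\lambda t)$, $y=e^{-\tau}x$, $w=u/\lambda-y$ and $n=\lambda^{-2}e^{2\tau}\rho$. Let a prime denote the derivative along $\partial_\tau+w\cdot\nabla_y$, and let $\mathcal E$ be the field generated by $n$. With $A=\nabla_yw$,
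\[
w'+w=\mathcal E,\qquad A'+A+A^2=\nabla\mathcal E,\qquad n'=-n\tr A .
\]
Initially $w=0$ and $n=n_0\le\kappa:=\|\rho_0\|_\infty/\lambda^2$. The standard local theory in H\"older spaces gives a smooth solution, which continues as long as $a(\tau)=\|A(\tau)\|_\infty$ stays bounded. We use the operator norm for matrices. Put $z=1+\kappa\tau$ and assume that
\begin{equation}\label{boot}
a\le B\kappa z^{-3/5}
\end{equation}
on some interval starting at $0$. Below, $C$ is independent of $B$, and $o(1)$ refers to $\kappa\to0$ with $B$ fixed.

The Jacobian $j$ of the flow of $w$ satisfies $j''+j'=n_0+2j\det A$, with $j(0)=1$ and $j'(0)=0$. Since $|j'/j|\le2a\le\frac12$, this gives
\[
j'=n_0(1-e^{-\tau})+O(B^2\kappa^2z^{-6/5})\,j .
\]
The coefficient in the error term has integral $o(1)$. Hence
\[
n=\frac{n_0}j\le(1+o(1))\frac\kappa z,\qquad|\tr A|\le\frac{2\kappa}z .
\]
Let $[\,\cdot\,]$ be the $C^{1/2}$ seminorm, so that $[\nabla\mathcal E]\le C[n]$. Comparing pairs of trajectories, we find
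\[
\frac{d[n]}{d\tau}\le\Bigl(\frac a2+\frac{2\kappa}z\Bigr)[n]+\frac{4\kappa}z[A],
\qquad\frac{d[A]}{d\tau}\le-\frac12[A]+C[n]
\]
in the sense of Dini derivatives. Gronwall's lemma for $[n]+8\kappa[A]/z$ yields $[n]\le C\kappa z^C\exp(\frac12\int_0^\tau a)$.

We split the singular integral for $\nabla\mathcal E$ at the radii $r_1=z^{-2C-2}\exp(-\int_0^\tau a)$ and $r_2=\sqrt z$. The local term and the inner and outer parts are $O(\kappa/z)$. Since $n\ge0$ and $\int_0^{2\pi}(\cos2\varphi)_+\,d\varphi=2$, the middle part is at most $\pi^{-1}\|n\|_\infty\log(r_2/r_1)$. As $\pi>3$,
\[
\|\nabla\mathcal E\|_\infty\le\frac\kappa z\Bigl(C+C\log z+\frac13\int_0^\tau a\Bigr)
\le\Bigl(C_1+\frac56B\Bigr)\kappa z^{-3/5}.
\]
The equation for $A$ now gives $a\le(1+o(1))(C_1+\frac56B)\kappa z^{-3/5}$. For $B=12C_1$ and small $\kappa$ this improves \eqref{boot}, so the solution is global. The bound on $n$ shows that $\rho$ is bounded. Finally, $\|\mathcal E\|_\infty\le C\|n\|_1^{1/2}\|n\|_\infty^{1/2}\le C\kappa z^{-1/2}$. Thus $|y|\le C\sqrt z$ on the support of $n$, and \eqref{R} gives the last assertion.
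\end{proof}

\begin{rem}
Choose $\rho_0$ in Proposition \ref{example} with $\int x\rho_0\,dx\ne0$. By conservation of momentum,
\[
\int\xi\,(\nu-\nu_\infty)\,d\xi=\frac{1+\lambda t}{R(t)}\int x\rho_0\,dx .
\]
The support of $\nu$ is bounded uniformly in $t$, so $\|\nu(t)-\nu_\infty\|_1\ge c\,(\log t)^{-1/2}$ for large $t$. The rate in Theorem \ref{full} (i) is therefore optimal up to the factor $(\log\log t)^{1/2}$.
\end{rem}

\noindent{\bf Counter-example.} {\sl The conclusion fails for measure solutions. Spread the charge $M$ uniformly on the circle $|x|=bR(t)/\sqrt2$, with velocity $\dot Rx/R$. The symmetrized force on the circle has size $M/(4\pi|x|)=b\ddot R/\sqrt2$, so this is a weak solution of (EP) and of (VP). It satisfies \eqref{virial} and \eqref{lyap} with $K=0$, and its rescaled second moment is that of $\nu_\infty$, yet its rescaled density is a fixed circle. These identities alone therefore cannot single out the disc. For classical solutions of (EP), it is the area bound \eqref{e1} which rules out the approach to such a charged curve. To settle the question for (VP), one would need a substitute for this bound when the trajectories cross.}

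\end{document}
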